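\documentclass{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{definition}{Definition}
\newcommand{\Update}{\mathsf{Update}}
\newcommand{\Push}{\mathsf{Push}}
\newcommand{\Pop}{\mathsf{Pop}}
\newcommand{\Rebuild}{\mathsf{Rebuild}}

\title{Maintaining all snarls in polylogarithmic worst-case time,\\ via a reduction to dynamic spanning forests}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Snarls} model the sites of variation in a pangenome graph. A graph can have quadratically many, but Sena et al.\ showed that all of them can be described by a linear-size family of sets, computable in linear time. Pangenome graphs are edited as genomes are added and removed, and a single edit can change every set of this family.

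We show that the family can nevertheless be maintained under insertions and deletions in \emph{polylogarithmic worst-case time} per update, with high probability, in arbitrary bidirected graphs. After every update, any entry of the representation, the exact number of snarls, and the $j$-th snarl are available in polylogarithmic time. The proof is a deterministic reduction, with polylogarithmic overhead, to maintaining a spanning forest. It also gives a deterministic algorithm with subpolynomial worst-case update time.

Conversely, maintaining snarls is at least as hard as dynamic connectivity. Superbubbles and ultrabubbles, which are as easy as snarls in static graphs, need polynomial time per operation under the OMv conjecture.
\end{abstract}

\section{Introduction}

\textbf{Background and motivation.} Paten et al.~\cite{paten} introduced snarls to decompose a bidirected sequence graph into variant sites, generalizing the superbubbles of directed graphs~\cite{onodera}. A snarl is given by two \emph{incidences} (signed vertices) that cut a minimal subgraph off from the rest. Paten et al.\ related snarls to the cactus graph and computed a linear-size selection of them. Sena et al.~\cite[Theorem 1]{sena} identified \emph{all} snarls in $O(|V|+|E|)$ time. Their output consists of sets $T_1,\dots,T_k$, in which every two incidences form a snarl, and of further snarls $S_1,\dots,S_\ell$. An extended version~\cite{sena2} bounds the size of this output by $O(|V|)$ and also finds all ultrabubbles in linear time; see also~\cite{schmidt,zisis}.

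These algorithms are optimal for a graph that never changes, but they have to start over after an edit. Kundjee and Khan~\cite{kundjee} recently began the study of bubbles in changing graphs. They maintain the superbubbles of a directed acyclic graph of maximum degree $d$ under edge insertions, in total time $O(|V||E|\log d)$, and leave deletions, cycles and bidirected graphs open. For snarls we know of no earlier bound better than recomputation.

The obstacle is that an edit does not act locally. Take the edges $\{v_i+,v_{i+1}-\}$ for $i<n$ and $\{v_i+,w_i-\}$ for $i\le n$. The representation consists of the triples $\{v_i+,v_{i+1}-,w_i-\}$ and the pair $\{v_n+,w_n-\}$. After inserting $\{v_n+,v_1-\}$, it consists of $n$ pairs and the set $\{w_1-,\dots,w_n-\}$. Every set has changed, and the number of snarls has gone from linear to quadratic.

Snarls are governed by edge cuts of size at most two, so the closest algorithmic work is on dynamic connectivity. Bridges can be found in polylogarithmic amortized time~\cite{hdt,hrt}. Meierhans, Probst Gutenberg and Yeh~\cite{mpy} obtained polylogarithmic worst-case time for 2-edge connectivity and minimum spanning forests. Henzinger~\cite{henzinger} tests whether two given edges form a cut, with update time $\tilde O(\sqrt{|V|})$. Jin and Sun~\cite{jinsun} test constant edge connectivity between two given vertices, with subpolynomial update time. Such structures can examine one \emph{given} candidate snarl. They do not tell us where the snarls are, or how many there are.

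\textbf{Contributions.} We make the theorem of Sena et al.\ fully dynamic, with no restriction on the graph and without amortization. By the example above, the representation cannot be kept explicitly. We keep it implicitly, so that it can be read like an array. Say that we have \emph{access} to a set if we can obtain its size and its $j$-th element, for any $j$, in an order that is fixed between consecutive updates.

\begin{theorem}\label{thm:main}
Let $G$ be an initially empty bidirected graph undergoing insertions and deletions of edges and isolated vertices, with $|V(G)|+|E(G)|\le N$ throughout. One can maintain sets of incidences $T_1,\dots,T_k$ and $S_1,\dots,S_\ell$ with the following properties.
\begin{enumerate}[nosep]
\item The sets are pairwise disjoint, $|T_i|\ge2$ and $|S_i|=2$. Two distinct incidences form a snarl of $G$ if and only if they lie in the same set.
\item In $O(\log^8N)$ time one can access either family, any set in it, the set containing a given incidence, and the set of all snarls. In the same time one can test whether a given pair is a snarl.
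\item An update takes $O((U+\log^4N)\log^{10}N)$ worst-case time, where $U$ is the worst-case update time of a stable spanning forest (Section~\ref{sec:prelim}) on graphs of size $O(N)$.
\end{enumerate}
In particular, the worst-case update time is $\log^{O(1)}N$ for a randomized algorithm that succeeds with high probability against an adaptive adversary, and $N^{o(1)}$ for a deterministic algorithm.
\end{theorem}

Thus at any moment the snarls can be counted exactly, sampled uniformly, or listed with polylogarithmic delay.

\textbf{Snarls.} The sets $T_i$ come from bridges, and the pairs $S_i$ come from \emph{chains}, which are classes of edges lying on the same cycles. A spanning forest that omits an edge $g$ of a chain reveals the whole chain: its other edges are tree edges that lie on the fundamental cycle of $g$ and on no other. The proof has two parts.

First, we maintain $O(\log^2N)$ spanning forests such that \emph{every} chain has an edge omitted by one of them. Thorup~\cite{thorup} uses tree packings in a similar way to expose \emph{one} minimum cut. Our forests are built differently, and they also let us count each snarl exactly once.

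Second, for one forest, we replace the fundamental cycles by paths of low congestion that cover the same tree edges zero times and the same tree edges once. A non-tree edge may be replaced by two distant paths. We arrange that in this case its chain cannot change until the replacement is undone, so the two paths never have to be compared.

Both parts follow the rebuilding discipline of Meierhans and Probst Gutenberg~\cite{mp}: an edge that loses its certificate goes straight to the top of a hierarchy, and no other certificate is disturbed. We also use Frederickson's tree partitions and ambivalent information~\cite{fred85,fred97}, and the sparse certificates of Nagamochi and Ibaraki~\cite{ni}.

\textbf{Superbubbles and lower bounds.} In~\cite{sena,sena2}, one framework handles snarls, superbubbles and ultrabubbles. Under updates they behave differently, as two short reductions show (Appendix~\ref{app:lower}).

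\begin{prop}\label{prop:lower}
Consider graphs with $n$ vertices under edge insertions and deletions.
\begin{enumerate}[nosep]
\item Dynamic connectivity reduces to testing snarls, with constant overhead. Hence the latter needs $\Omega(\log n)$ time per operation in the cell-probe model.
\item Under the OMv conjecture, for no $\varepsilon>0$ can one test whether a fixed pair is a superbubble, or an ultrabubble, with polynomial preprocessing, amortized update time $O(n^{1-\varepsilon})$ and query time $O(n^{2-\varepsilon})$.
\end{enumerate}
\end{prop}

\section{Preliminaries}\label{sec:prelim}

\textbf{Bidirected graphs.} Each vertex $v$ of a bidirected graph $G$ has two \emph{incidences} $v+$ and $v-$. The opposite of an incidence $x$ is written $\hat x$. An edge is an unordered pair of incidences. Edges $\{x,x\}$ do not affect snarls and are ignored. The \emph{biedged graph} is the undirected graph whose nodes are the incidences. It has an \emph{inner} edge $e(x)=\{x,\hat x\}$ for each vertex of $G$, and an \emph{outer} edge for each edge of $G$. We use the definition of~\cite{paten}, which is equivalent to that of~\cite{sena} by Appendix~A of the latter.

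\begin{definition}[Snarl]
Let $x,y$ be incidences of different vertices. The pair $\{x,y\}$ is \emph{separable} if deleting $e(x)$ and $e(y)$ leaves a component $X$ that contains $x$ and $y$ but neither $\hat x$ nor $\hat y$. It is a \emph{snarl} if, in addition, $X$ has no inner edge $\{z,\hat z\}$ with both $\{x,z\}$ and $\{\hat z,y\}$ separable.
\end{definition}

To bound degrees, attach to each node $x$ a path of new outer edges, with one new node for each outer edge at $x$, and move the end of that edge to its new node. Call the result $H$. It is simple and has maximum degree three. An update of $G$ becomes $O(1)$ edge updates of $H$, on a fixed pool of $O(N)$ nodes. Deleting a set of inner edges distributes the incidences among components in the same way in $H$ as in the biedged graph. We therefore work in $H$.

\textbf{Undirected graphs and connectivity.} Let $\delta(X)$ be the set of edges with exactly one end in the node set $X$. We reserve the word \emph{bridge} for an \emph{inner} edge that lies on no cycle. The other inner edges are partitioned into \emph{chains}, two edges being in the same chain if they lie on the same cycles. A chain is \emph{nontrivial} if it has at least two edges. Every cycle meets $\delta(X)$ in an even number of edges. So if $\delta(X)$ consists of two inner edges, these are both bridges or belong to one chain.

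Given a spanning forest $F$ of $H$, the edges outside $F$ are \emph{chords}. A chord \emph{covers} the edges of the tree path between its ends, and forms its \emph{fundamental cycle} with them. A chord is \emph{critical} if it is the only chord covering some inner tree edge. The bridges are the uncovered inner tree edges, and deleting them leaves the same components in $F$ as in $H$.

\textbf{Dynamic spanning forests.} We use a word RAM with $\Theta(\log N)$-bit words. The bound $N$ is known in advance, and the number of operations is polynomial in $N$. A dynamic spanning forest is \emph{stable} if an edge leaves it only by being deleted from the graph. An insertion then adds at most the new edge, and a deletion adds at most one \emph{replacement} edge. The minimum spanning forest, with insertion times as weights, is stable. Parallel edges can be handled by subdivision.

\begin{theorem}[\cite{mpy} and~\cite{nsw,cglnps}]\label{thm:msf}
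A minimum spanning forest of a graph of size $O(N)$ can be maintained under edge insertions and deletions in $\log^{O(1)}N$ worst-case time per update with high probability, and deterministically in $N^{o(1)}$ worst-case time per update.
\end{theorem}

Our initialization only creates polylogarithmically many empty structures on $O(N)$ nodes.

\textbf{Top trees.} A \emph{cluster} of a tree is a connected set of edges with at most two \emph{boundary nodes}. A node of the cluster is a boundary node if it has a tree edge outside the cluster, or is one of at most two \emph{exposed} nodes of the tree. The \emph{spine} is the path between the boundary nodes, and is empty if there are fewer than two. A \emph{top tree} is a binary tree of clusters. Its leaves are the edges, its root is the whole tree, and every other cluster is the union of two edge-disjoint children sharing one node. Top trees of height $O(\log N)$ can be maintained under link, cut and expose in $O(\log N)$ worst-case time, each operation rebuilding $O(\log N)$ clusters from their children~\cite{toptrees}. In the same time they identify the tree containing a node, and give distances and the median of three nodes.

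\textbf{Persistence.} Store the memory of a data structure in a binary trie with path copying~\cite{dsst}. This slows it down by a factor $O(\log N)$ and lets us copy its whole state in constant time. A \emph{snapshot} of a forest is such a copy of its top trees.

\section{The snarl algorithm}

\subsection{Properties of snarls and connectivity}

For each component of $H$ minus its bridges, the ends of bridges that lie in it form a \emph{bridge set}. For a nontrivial chain, orient a cycle containing it. The head of a chain edge and the tail of the next chain edge on this cycle form a \emph{chain pair}. The following is essentially the cactus characterization of Paten et al.~\cite{paten}, and the bridge sets correspond to the tip sets of the sign-cut graphs in~\cite{sena}. Appendix~\ref{app:missing} has the proofs of the three lemmas of this section.

\begin{lemma}[Snarls and cuts]\label{lem:structure}
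The chain pairs do not depend on the chosen cycles. The bridge sets and chain pairs are pairwise disjoint, and two distinct incidences form a snarl if and only if they lie in the same one of these sets.
\end{lemma}

\begin{lemma}[Chains and chords]\label{lem:chord}
If an inner edge $g$ is a chord of a spanning forest, then its chain consists of $g$ and the inner tree edges covered by $g$ alone. In particular, this chain is nontrivial if and only if $g$ is critical.
\end{lemma}

\subsection{Layered structures}

We use the same rebuilding scheme twice. Let $h=\lceil c\log^2N\rceil$ for a sufficiently large constant $c$.

\begin{definition}[Layered structure]
A \emph{layered structure of cost $\theta$} holds $O(N)$ \emph{items}, initially none. Each item is \emph{pending} or belongs to one of the \emph{layers} of a stack. As long as the stack has height at most $h$, the structure supports the following operations.
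\begin{description}[nosep]
\item[$\Update$] processes one update in time $O(h\theta)$. It creates or destroys $O(1)$ items, new items being pending, and makes $O(1)$ items of each layer pending.
\item[$\Push$,] called with $p\ge1$ pending items, moves at least $p/25$ of them to a new top layer in time $O(p\theta)$. We call $p$ the \emph{size} of this layer. Some of the work may be postponed until further calls of $\Push$ have left no item pending.
\item[$\Pop$] removes the top layer and makes its items pending, in time $O(\theta)$ times the size of the layer.
\end{description}
\end{definition}

An item is \emph{above} a layer if it is pending or belongs to a higher layer. Existing layers never gain items. So an item above a layer stays above it for as long as both exist. The next lemma is a form of background rebuilding (cf.~\cite{overmars,mp}).

\begin{lemma}[Scheduling]\label{lem:schedule}
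A layered structure of cost $\theta$ can be run in $O(\theta\log^5N)$ worst-case time per update, so that after every update we hold an up-to-date state with no pending item. A query can be run on a temporary copy of this state with slowdown $O(\log N)$.
\end{lemma}

\subsection{Maintaining all snarls}

The following theorem, proved in Appendix~\ref{app:cover}, extracts what a single forest reveals. The user may \emph{flag} edges of $H$.

\begin{theorem}[Cover structure]\label{thm:cover}
A stable spanning forest of $H$ can be maintained under edge insertions, edge deletions and changes of flags in $O((U+\log^4N)\log^5N)$ worst-case time, with the following queries in $O(\log^5N)$ time.
\begin{enumerate}[nosep]
\item Decide whether exactly one chord covers a given tree edge, and return that chord. For $i\in\{0,1\}$, find the first inner edge on a given tree path that is covered by exactly $i$ chords.
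\item Access the set of flagged critical chords, and the set of flagged edges that lie on a cycle.
\item Access the family of bridge sets of size at least two, any set in it, the bridge set containing a given incidence, and the set of all pairs contained in a bridge set.
\end{enumerate}
\end{theorem}

One forest can miss the chains that lie entirely inside it. We keep $h+1$ cover structures $\mathcal C_0,\dots,\mathcal C_h$, each holding all of $H$, with forests $F_0,\dots,F_h$. On top of them we build a layered structure whose items are the inner edges. The layer at position $q\ge1$ of the stack is of one of two kinds.
\begin{description}[nosep]
\item[Chord layer:] Its items are chords of $F_q$. They are flagged in $\mathcal C_q$.
\item[Cut layer:] Each item $e$ has a node set $X_e$, and these sets are disjoint within the layer. The cut $\delta(X_e)$ consists of $e$ and at most one other edge, which is an inner edge above the layer. The items are flagged in $\mathcal C_0$.
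\end{description}
No other flags are set.

\begin{prop}\label{prop:forests}
These invariants can be maintained by a layered structure of cost $(U+\log^4N)\log^5N$.
\end{prop}
\begin{proof}
\textbf{(Push.)} Let $P$ be the set of $p$ pending edges and $q$ the position of the new layer. Delete $P$ from $\mathcal C_q$, take a snapshot of $F_q$, and insert $P$ again. Let $Q$ be the multigraph with edge set $P$ whose vertices are the components of $H-P$ that meet $P$. We read $Q$ from the snapshot. By stability, the edges of $P$ that entered $F_q$ form a spanning forest of $Q$.

If at least $p/10$ edges of $P$ are chords, they form a chord layer. Otherwise $Q$ has more than $9p/10$ vertices and fewer than $p/10$ loops. At most $2p/3$ vertices have degree three or more. So at least $2p/15$ vertices have no loop and have degree one or two. Greedily choose an independent set of at least $2p/45\ge p/25$ of them. For each chosen vertex $X$, put one incident edge $e$ into a new cut layer, with $X_e=X$. By independence these edges are distinct, and the other edge at $X$, if any, stays pending.

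\textbf{(Update.)} Pass the update to all cover structures. If an item of a chord layer at position $q$ enters $F_q$ as a replacement edge, make it pending. If an edge is inserted, then in each cut layer make pending the at most two items $e$ for which $X_e$ contains an end of the new edge. The snapshot finds them. A deletion can only shrink the cuts $\delta(X_e)$, so it needs no further action.

\textbf{(Pop.)} Remove the flags of the items of the layer.
\end{proof}

\begin{prop}\label{prop:count}
Suppose that no item is pending.
\begin{enumerate}[nosep]
\item Every chain has an edge in a chord layer.
\item The set $L$ of edges in nontrivial chains is the disjoint union of the flagged critical chords of $\mathcal C_1,\dots,\mathcal C_h$ and the flagged edges of $\mathcal C_0$ that lie on a cycle.
\end{enumerate}
\end{prop}
\begin{proof}
If an item $e$ of a cut layer lies on a cycle, then $\delta(X_e)$ has a second edge. This edge is in the chain of $e$ and belongs to a higher layer. So a highest edge of a chain is in a chord layer, which proves (1). It also follows that an item of a cut layer is in $L$ exactly when it lies on a cycle. An item of a chord layer is in $L$ exactly when it is critical, by Lemma~\ref{lem:chord}. Each inner edge is flagged in exactly one structure, and (2) follows.
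\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let the $T_i$ be the bridge sets of size at least two, and the $S_i$ the chain pairs. Item (1) is Lemma~\ref{lem:structure}. Item (3) follows from Proposition~\ref{prop:forests} and Lemma~\ref{lem:schedule}.

\textbf{(Queries.)} The structure $\mathcal C_0$ recognizes bridges and gives access to the sets $T_i$ and to the snarls inside them. Two ends of bridges are in the same bridge set exactly when a path of $F_0$ without an uncovered inner edge joins them.

Now let $e$ be an inner edge that is not a bridge. Find the least $q$ such that $e$ is a chord of $F_q$, or is covered in $F_q$ by exactly one chord and this chord is inner. Let $g$ be that chord (or $e$ itself). By Lemma~\ref{lem:chord}, $F_q$ is the first forest that omits an edge of the chain of $e$, and $g$ is the only edge of the chain that it omits. So $q$ exists by Proposition~\ref{prop:count}, and $q$ and $g$ depend only on the chain. Orient the fundamental cycle of $g$ so that $g$ leaves its end of smaller index. The other chain edges are the inner edges of this cycle that are covered once. Hence the successor and predecessor of $e$ in its chain take one path query each. This gives the chain pair, if any, that contains a given end of $e$.

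Mapping $e$ to the chain pair containing its head is a bijection from $L$ to the chain pairs. Proposition~\ref{prop:count} gives access to $L$, and so we have access to $S_1,\dots,S_\ell$. Every query makes $O(h)$ queries to cover structures, each in time $O(\log^6N)$ including the slowdown. This proves (2).

\textbf{(Instantiation.)} Use Theorem~\ref{thm:msf}, with insertion times as weights, for all stable spanning forests. These forests are then unique. Until one of the forest algorithms fails, all our answers and all operation sequences given to these algorithms are therefore determined by the updates of $G$. An adaptive adversary learns nothing about the random bits, and its updates can be fixed in advance. Although states are copied, each call to a forest algorithm is the last step of an ordinary run on a fixed sequence of polynomial length. A union bound over the polynomially many calls completes the proof.
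\end{proof}

\section{Conclusions}

Up to polylogarithmic factors, maintaining all snarls is no harder than maintaining a stable spanning forest, and no easier than dynamic connectivity. We did not obtain a deterministic polylogarithmic worst-case bound. By Proposition~\ref{prop:lower}, it would give the same bound for connectivity, a long-standing open problem~\cite{mp,mpy}. Conversely, such a bound for stable spanning forests would transfer to snarls at once. Our exponents are far from the $\Omega(\log n)$ lower bound and our constants are large, so a version suited to real pangenome graphs also remains to be found.

\appendix

\section{Missing proofs on snarls and layered structures}\label{app:missing}

\begin{proof}[Proof of Lemma~\ref{lem:structure}]
If $\{x,y\}$ is separable with component $X$, then $\delta(X)=\{e(x),e(y)\}$. So these edges are both bridges or belong to one chain.

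\textbf{(Bridges.)} Let $e(x)$ and $e(y)$ be distinct bridges. Then $\{x,y\}$ is separable exactly when some $x$-$y$ path avoids both. If such a path traverses a bridge from $z$ to $\hat z$, then $\{x,z\}$ and $\{\hat z,y\}$ are separable, and $\{x,y\}$ is not a snarl. So a snarl of this kind lies in a bridge set.

Conversely, let $x\ne y$ lie in one bridge set. Then $e(x)\ne e(y)$ and the pair is separable. If $\{x,z\}$ and $\{\hat z,y\}$ were separable, $e(z)$ would be a bridge. Yet a walk from $z$ through $x$ and $y$ to $\hat z$ would avoid $e(z)$, which is impossible.

\textbf{(Chains.)} Let $C$ be a chain with $r\ge2$ edges, and $Z$ a cycle containing it. Then $Z-C$ consists of $r$ paths, and no two of them are connected in $H-C$. Otherwise a shortest connection between two of them, together with one of the two portions of $Z$ between its ends, would be a cycle containing some but not all edges of $C$. Hence deleting $C$ breaks its component into $r$ parts, which $C$ joins in a ring. Each part contains exactly two ends of edges of $C$, and they form a chain pair. This description does not depend on $Z$.

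Deleting two edges $e(x),e(y)\in C$ breaks the ring into two arcs, and $\{x,y\}$ is separable exactly when $x$ and $y$ are in the same arc $X$. Any edge of $C$ inside $X$ violates minimality, and no edge outside $C$ can do so. Thus $\{x,y\}$ is a snarl exactly when $X$ is a single part.

Finally, the sets are disjoint because each incidence is an end of only one inner edge.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:chord}]
Every other edge $e$ of the chain lies on the fundamental cycle of $g$, so it is a tree edge covered by $g$. No other chord covers $e$, since the fundamental cycle of that chord avoids $g$. Conversely, if $g$ alone covers $e$, then $\{e,g\}=\delta(W)$ for either side $W$ of $e$ in its tree.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:schedule}]
Let $J=\lceil\log_2N\rceil$. Each layer gets a \emph{rank} in $\{0,\dots,J\}$. The procedure $\Rebuild(j)$ pops all layers of rank at most $j$, and then pushes until no item is pending. A new layer of size $p$ gets rank $\min\{j,\lceil\log_2p\rceil\}$. Ranks therefore never increase towards the top. All layers of one rank come from one call, and their sizes decrease geometrically. So there are $O(\log N)$ layers per rank, and the height is at most $h$.

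\textbf{(Cost of rebuilding.)} Call a sequence of updates and rebuilds \emph{regular} if, for every $i\le J$, at most $2^{i+1}$ consecutive updates occur without a call $\Rebuild(i')$, $i'\ge i$, between them. Let $w_j$ count the items that are pending or in layers of rank at most $j$. An update increases $w_j$ by $O(h)$. A call $\Rebuild(i)$ preserves $w_j$ if $i\le j$, and leaves $w_j\le2^j$ if $i>j$. Also $w_J=O(N)$. In a regular sequence we thus always have $w_j=O(2^jh)$. A layer of rank $j$ has size at most the value of $w_j$ at its creation. So the layers of rank at most $j$ have total size $O(2^jh)$, and $\Rebuild(j)$ takes $O(2^jh\theta)$ time.

\textbf{(The states.)} For $t\ge1$, let $\nu(t)$ be the largest $j\le J$ with $2^j\mid t$, and let $t^-=t-2^{\nu(t)}$. Let $D_0$ be the initial state. \emph{Job $t$} computes the state $D_t$ as follows.
\begin{enumerate}[nosep]
\item Copy $D_{t^-}$ and call $\Rebuild(\nu(t))$.
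\item For $s=t^-+1,\dots,t-1$, apply update $s$ and call $\Rebuild(\nu(s))$.
\item Apply update $t$ and call $\Rebuild(0)$.
\end{enumerate}
The history of $D_t$ consists of the jobs $t,t^-,(t^-)^-,\dots$, in reverse order. We show that it is regular. Let $0<s\le t-2^i$ be a multiple of $2^i$, with $i\le J$. If $s$ is not the index of one of these jobs, update $s$ is followed by $\Rebuild(\nu(s))$, and $\nu(s)\ge i$. Otherwise $s=r^-$ for one of these jobs $r$, and $\Rebuild(\nu(r))$ is called before update $s+1$. Along $t,t^-,\dots$ the value of $\nu$ strictly increases until it reaches $J$. So $\nu(r)<i$ would give $t-s<2^{\nu(r)+1}\le2^i$, a contradiction. Thus a rebuild of order at least $i$ follows every such $s$, which implies regularity.

\textbf{(Deadlines.)} For $t^-<s<t$ we have $\nu(s)=\nu(t-s)$. Since $\sum_{d\le m}2^{\nu(d)}=O(m\log N)$, the work of job $t$ from update $s$ onwards is $O((t-s+1)h\theta\log N)$. For $s=t^-+1$ this bound also covers step 1.

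Give job $t$ a sufficiently large budget of $O(h\theta\log N)$ steps at each of the times $t^-+1,\dots,t$, and let it wait when it needs an update that has not yet arrived. Applying the bound to the last time at which it starts or resumes after waiting shows that it finishes by time $t$. Jobs with the same value of $\nu$ occupy disjoint time intervals, so at most $J+1$ are active at once. Persistence provides the copies and costs another factor $O(\log N)$. The total per update is $O(h\theta\log^3N)$.
\end{proof}

\section{The cover structure}\label{app:cover}

We prove Theorem~\ref{thm:cover}. We first treat families of tree paths with low congestion, and then reduce the chords to such a family.

\subsection{Paths of low congestion}

Let $F$ be a dynamic forest of maximum degree three with inner and outer edges. Let $\Pi$ be a dynamic family of nonempty paths of $F$, each given by its ends. The \emph{load} of an edge is the number of paths containing it. Edges and paths may be flagged.

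\begin{lemma}\label{lem:paths}
Suppose that loads never exceed $\Delta\ge1$ and that only edges of load zero are cut. Then linking, cutting, adding or removing a path, changing a flag, and each of the following queries take $O(\Delta\log^2N)$ worst-case time.
\begin{enumerate}[nosep]
\item List the paths containing a given edge. For $i\in\{0,1\}$, find the first inner edge of load $i$ on a given tree path.
\item Access the flagged paths that contain an inner edge of load one, and the flagged edges of positive load.
\item Answer the queries of Theorem~\ref{thm:cover}(3), with the inner edges of load zero as bridges.
\end{enumerate}
\end{lemma}
\begin{proof}
Maintain top trees of $F$, and a second plain copy for testing whether an edge lies on a path. A path of $\Pi$ is \emph{rooted} in a cluster $Y$ if its first or last edge is in $Y$. It is \emph{open} in $Y$ if it is rooted in $Y$ but not contained in $Y$. An open path uses one of the at most four edges outside $Y$ at its boundary nodes, so there are at most $4\Delta$ open paths.

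A path that has an edge in $Y$ but is not rooted in $Y$ meets $Y$ exactly in the spine. We do not store the number of such paths. Instead, for each $t\in\{0,1,2\}$, we pretend that it is $t$, truncate the resulting loads at two, and store the following.
\begin{itemize}[nosep]
\item For $i\in\{0,1\}$, whether the spine has an inner edge of load $i$.
\item The open paths and, for each, whether it has an inner edge of load one in $Y$.
\item The number of flagged paths contained in $Y$ that have an inner edge of load one, and the number of flagged edges of $Y$ with positive load.
\item A summary of the components of $Y$ minus its inner edges of load zero. For each component let $d$ count the ends of those edges in it. We store $d$ for the components containing boundary nodes, and whether these components coincide. Over all other components we store $\sum\binom d2$ and the number with $d\ge2$.
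\end{itemize}
A leaf keeps the list of paths rooted in it, which determines its data. Let $Y$ have children $Y_1,Y_2$, and fix $t$. If $Y_1$ has a nonempty spine, its parameter is $\min\{2,t'+a\}$. Here $t'=t$ if this spine is part of the spine of $Y$, and $t'=0$ otherwise. The number $a$ counts the open paths of $Y_2$ that contain this spine and are not rooted in $Y_1$. The parameter of $Y_2$ is symmetric.

With these parameters, the data of $Y$ follow from those of its children. A path contained in $Y$ but in neither child is open in both, and we combine its two bits. A path open in $Y$ is open in one child, and meets the other in its spine or in no edge. The two components containing the common node of the children merge, and all other components are unchanged. This takes $O(\Delta\log N)$ time.

Adding, removing or flagging a path affects only the ancestors of its first and last edges. So every update recomputes $O(\log N)$ clusters. Roots have $t=0$, and we keep their totals in a balanced search tree with prefix sums.

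Selection descends from a root, computing the parameters on the way. A path is found at the lowest cluster containing it. A component is found at the lowest cluster in which it contains no boundary node, or at a root. Its $j$-th end of a bridge is found by descending further with the numbers $d$. For pairs we descend with the weights $\binom d2$, and then decode the remaining index into two positions. To reach the component of a given node, expose that node. To search a tree path, expose its ends and descend with the spine bits. Finally, a path containing an edge $e$ is rooted in the leaf $e$, or is open in the sibling of a cluster containing $e$. This leaves $O(\Delta\log N)$ candidates to test.
\end{proof}

\subsection{Replacing chords by paths}

We run a stable spanning forest algorithm on $H$. Each update, together with the change it causes in the forest $F$, is passed to a layered structure whose items are the chords. A chord in a layer contributes at most two paths to a family $\Pi$, which is stored by Lemma~\ref{lem:paths}. Empty paths are omitted. Fix the constants
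\[
\sigma=320,\qquad R=6\sigma,\qquad \kappa=96\,\sigma R .
\]

We need a standard partition~\cite{fred85}. Let a tree of maximum degree three have node weights in $\{0,1,2\}$, and let $z\ge2$ be an integer. If the total weight is less than $z$, leave the tree whole. Otherwise root it at a leaf and, working upwards, cut off a subtree as soon as its remaining weight reaches $z$. Merge what is left at the root into an adjacent part. All parts then have weight between $z$ and $3z$. We call the result a \emph{$z$-partition}.

\textbf{Push.} Let $P$ be the set of $p$ pending chords. Each node carries at most two ends of chords.

\emph{Step 1: pieces.} Weight the nodes by the ends of $P$ and take a $\kappa$-partition of every tree. Its parts are the \emph{pieces}. If at least $p/2$ chords have both ends in one piece, these chords form the new layer and we stop. We call them \emph{short}. Each contributes the tree path between its ends.

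\emph{Step 2: groups.} Otherwise consider only the trees with more than one piece. They have at most $2p/\kappa$ pieces in total. Greedily color these pieces with two colors, so that the set $P'\subseteq P$ of chords joining different colors has size at least $p/4$. Take a $\sigma$-partition of each piece, with weights given by the ends of $P'$. Its parts are the \emph{groups}, and there are at most $2p/\kappa+2p/\sigma\le4p/\sigma$ of them.

The \emph{ends} of a group are the ends of $P'$ in it. They belong to distinct chords, the \emph{chords of the group}. The pieces containing the other ends of these chords are its \emph{far pieces}; they all have the color opposite to that of its own piece. An \emph{exit} of a group is a tree edge with exactly one node in it.

\emph{Step 3: anchors.} In a group with fewer than three ends, all ends are \emph{anchors}. In any other group $\gamma$, choose three ends as anchors, and let the \emph{center} $c_\gamma$ be the median of their nodes. Moreover, for each exit of $\gamma$, choose as an anchor an end of $\gamma$ whose path from $c_\gamma$ has the longest common prefix with the path from $c_\gamma$ to the exit. The groups form a forest, so they have fewer than two exits on average. Hence there are at most $20p/\sigma=p/16$ anchors.

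\emph{Step 4: a sparse certificate.} Build a multigraph $\Gamma$ on the pieces. A group whose chords lead to the far pieces $Q_1,\dots,Q_r$ \emph{owns} the edges $Q_1Q_2,\dots,Q_1Q_r$, with loops discarded. So a group owns fewer than $3\sigma$ edges, and every edge joins pieces of the same color. For $i=1,\dots,R$, let $\Phi_i$ be a stable spanning forest of $\Gamma-\Phi_1-\dots-\Phi_{i-1}$. Each stack position has its own $R$ instances of the forest algorithm for this purpose. A group is \emph{busy} if it owns an edge of some $\Phi_i$. There are at most $2Rp/\kappa$ busy groups, and they have at most $6\sigma Rp/\kappa=p/16$ chords.

\emph{Step 5: the layer.} The new layer consists of the chords of $P'$ that have no anchor as an end and belong to no busy group. There are at least $p/8$ of them. We call them \emph{split}. A split chord contributes two paths, one from each end to the center of that end's group.

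To carry out these steps, take the leaves of the top trees that are incident with ends of $P$, and open all their ancestors. This divides the relevant trees into $O(p\log N)$ clusters. Apart from those leaves, these clusters contain no end of $P$, so each can be replaced by a single edge if it has a spine, and dropped otherwise. The partitions are computed on the resulting forest, where cutting an edge means cutting any edge of the corresponding spine. Centers and anchors take $O(p)$ median and distance queries. We also store a snapshot of $F$ with the edges between pieces cut, to find the piece of any node later.

\textbf{Update.} An edge update \emph{touches} the ends of the inserted or deleted edge and those of its replacement, if any. A piece is \emph{intact} if none of its nodes has been touched since the layer was pushed. The edges at its nodes, and their status as tree edges or chords, are then unchanged. A group is \emph{intact} if its own piece and all its far pieces are intact. In each layer we do the following.
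\begin{itemize}[nosep]
\item If a group has stopped being intact, delete the edges it owns from $\Gamma$.
\item Make a short chord pending if its piece is no longer intact.
\item Make a split chord pending if one of its two groups is no longer intact or has become busy.
\end{itemize}
The paths of these chords are removed from $\Pi$. Only then do we apply the change of $F$ to the structure of Lemma~\ref{lem:paths}. All remaining paths lie inside intact pieces, so an edge that is cut has load zero. A new chord is pending, and a chord that is deleted or enters $F$ is destroyed as an item.

At most four pieces per layer are touched. Each contains $O(1)$ groups and is a far piece of $O(1)$ groups, so $\Gamma$ loses $O(1)$ edges. When the graph spanned by $\Phi_i$ loses an edge, the next graph loses at most one: the same edge if it was not in $\Phi_i$, and its replacement otherwise. So a deletion from $\Gamma$ costs at most $R$ forest updates and adds at most one edge to $\bigcup_i\Phi_i$. Hence $O(1)$ chords per layer become pending.

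\textbf{Pop.} Remove the paths of the layer and empty its forest instances.

\medskip
Every path lies inside a piece, and a piece contains at most $3\kappa$ paths of its layer. Thus loads are $O(h)$, and we have a layered structure of cost $U+\log^4N$.

\subsection{Correctness and runtime}

Fix a layer of split chords, and let $K$ be the current set of chords above it. The chords of an intact group are still chords. By the rules above, $K$ contains all chords of busy groups, and the chord of every anchor of an intact group.

\begin{lemma}\label{lem:center}
Let $\gamma$ be a group of a chord currently in the layer. Let $e$ be a tree edge covered by at most one chord of $K$, and not inside an intact piece of the color of the far pieces of $\gamma$. Then $e$ does not separate $c_\gamma$ in $F$ from any node of a far piece of $\gamma$.
\end{lemma}
\begin{proof}
Let $W$ be the node set of one side of $e$ in its tree. Each intact piece of the stated color is contained in $W$ or disjoint from $W$. Those contained in $W$ define a cut of $\Gamma$.

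Suppose that a busy group $\gamma'$ owns an edge of this cut. Then $\gamma'$ is intact, and it has one far piece inside $W$ and another outside. Either $e$ is an edge of $\gamma'$, or $\gamma'$ lies wholly inside or outside $W$ and one of its chords covers $e$. The first case applies to at most one group. So does the second, because these chords are in $K$, and groups of the same color have no chord in common. Thus fewer than $6\sigma=R$ edges of $\bigcup_i\Phi_i$ are in the cut.

An edge of the cut outside $\bigcup_i\Phi_i$ would force each of the $R$ forests to have an edge in the cut. So there is no such edge. Since $\gamma$ is intact and not busy, it owns no edge of the cut. Its far pieces are therefore all on the same side of $e$. The median $c_\gamma$ is on the same side as at least two of the three anchors defining it. If this were not the side of the far pieces, the chords of these two anchors would both cover $e$. As they are in $K$, this is impossible.
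\end{proof}

\begin{lemma}\label{lem:split}
Let $g$ be a chord of the layer, and let $e$ be a tree edge covered by at most one chord of $K$. Then $g$ covers $e$ if and only if one of the two paths of $g$ contains $e$.
\end{lemma}
\begin{proof}
The edge $e$ is inside at most one piece, so Lemma~\ref{lem:center} applies to at least one of the two groups of $g$. The center of the other group lies in a far piece of this one. Hence $e$ does not separate the two centers. It therefore separates the ends of $g$ exactly when it separates exactly one of them from its center. The two paths are disjoint, since they lie in different pieces.
\end{proof}

The anchors chosen for the exits ensure that the two paths of a split chord need no further attention.

\begin{lemma}\label{lem:frozen}
While a split chord $g$ stays in its layer, the set of tree edges covered by $g$ alone does not change.
\end{lemma}
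\begin{proof}
Suppose that at some moment $g$ alone covers $e$. Then no chord of $K$ covers $e$. By Lemma~\ref{lem:split}, $e$ is on the path from an end $u$ of $g$ to the center of its group $\gamma$. Let $W$ be the side of $e$ containing $u$, so that $c_\gamma\notin W$. Since $e$ is inside the piece of $\gamma$, Lemma~\ref{lem:center} applies to $\gamma$, and its far pieces are disjoint from $W$. Hence no anchor of $\gamma$ is in $W$, as its chord would cover $e$.

Suppose that an exit of $\gamma$ is attached to $\gamma$ at a node of $W$. Then the paths from $c_\gamma$ to this exit and to $u$ both contain $e$. So does the path to the anchor chosen for the exit, and this anchor is in $W$, a contradiction. Thus $W$ is a component of $\gamma-e$ with no exit. As long as the piece is intact, $W$ is a side of $e$ and $\delta(W)$ is unchanged. So $\delta(W)=\{e,g\}$ during the whole stay of $g$ in the layer.
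\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cover}]
Suppose that no chord is pending, and fix a tree edge $e$. Let $A$ be the set of chords covering $e$, and $B$ the set of chords that contribute a path containing $e$. The load of $e$ is $|B|$. We claim that
\begin{equation}\label{eq:load}
A=B\qquad\text{or}\qquad |A|,|B|\ge2 .
\end{equation}
Build both sets layer by layer, from the top of the stack. Once both have two elements, this remains true. Until then they are equal and have at most one element, so the next layer adds the same chords to both. This is immediate for short chords, and is Lemma~\ref{lem:split} for split chords.

By~\eqref{eq:load}, the edges of load zero are the uncovered edges. The edges of load one are those covered once, and the path through such an edge belongs to the chord covering it. So Lemma~\ref{lem:paths} answers queries (1) and (3). The flagged edges on cycles are the flagged tree edges of positive load together with the flagged chords, which we keep in a search tree with ranks.

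Also by~\eqref{eq:load}, a chord is critical exactly when one of its paths has an inner edge of load one. For a short chord we give its path the flag of the chord, and use Lemma~\ref{lem:paths}(2). Paths of split chords are never flagged. Instead, we test each new split chord with two path queries as soon as no chord is pending; this is the postponed work of $\Push$. By Lemma~\ref{lem:frozen}, the answer stays valid until the chord leaves its layer. We keep the flagged critical split chords in another search tree with ranks. This gives query (2). A change of flag is an update that touches no node and makes $O(1)$ changes to these structures.

Finally, apply Lemma~\ref{lem:schedule} with $\theta=U+\log^4N$. A query takes $O(\log^4N)$ time before the slowdown. It runs on a temporary copy, so all orders stay fixed between updates.
\end{proof}

\section{Lower bounds for snarls and superbubbles}\label{app:lower}

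In a directed graph, $(s,t)$ is a \emph{superbubble}~\cite{onodera} if the following hold: $s$ reaches $t$; the vertices reachable from $s$ without passing through $t$ are those that reach $t$ without passing through $s$; these vertices induce an acyclic graph; and no other vertex among them can replace $t$ in these conditions. An \emph{ultrabubble}~\cite{paten,sena2} is a snarl whose component has no closed bidirected walk and no interior tip, a tip being a vertex whose edges all have the same sign at it. An arc $uv$ is read as the edge $\{u+,v-\}$.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
(1) Represent each edge $uv$ of a dynamic undirected graph by $\{u+,v+\}$. All inner edges are then bridges. By Lemma~\ref{lem:structure}, $\{u+,v+\}$ is a snarl exactly when $u$ and $v$ are distinct and connected. Dynamic connectivity needs $\Omega(\log n)$ probes per operation with cells of $O(\log n)$ bits~\cite{pd}.

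(2) The OMv conjecture implies the following~\cite{omv}. After polynomial preprocessing of a Boolean $r\times r$ matrix $M$, no algorithm computes the Boolean products $u^{\mathsf T}Mv$ for $r$ online pairs $(u,v)$ in total time $O(r^{3-\varepsilon})$ with error probability at most $1/3$.

We use the usual encoding of this problem as cycle detection. Take vertices $a,b,x_1,\dots,x_r,y_1,\dots,y_r$, the arc $ba$, and the arcs $x_iy_j$ with $M_{ij}=1$. Add a source $s$ with arcs to all these vertices, a sink $t$ with arcs from all of them, and the arc $st$. For a pair $(u,v)$, use $O(r)$ updates so that $ax_i$ is present exactly when $u_i=1$, and $y_jb$ exactly when $v_j=1$. The graph then has a directed cycle if and only if $u^{\mathsf T}Mv=1$.

The pair $(s,t)$ always satisfies the first two conditions of a superbubble, with the whole vertex set. No other vertex can replace $t$, because $s$ reaches the sink $t$ directly. Likewise, $\{s+,t-\}$ is always a snarl by Lemma~\ref{lem:structure}, and it has no interior tip. Closed bidirected walks in this graph are directed closed walks. So the pair is a superbubble, or an ultrabubble, exactly when $u^{\mathsf T}Mv=0$. The graph has $O(r)$ vertices, and we make $O(r^2)$ updates and $r$ queries. The stated time bounds would give total time $O(r^{3-\varepsilon})$.
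\end{proof}

\end{document}
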